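\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\divo}{div}
\DeclareMathOperator{\Divo}{Div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\numberwithin{equation}{section}

\begin{document}

\title[Dissipative solutions: a short proof]{A short proof of dissipative solvability for Maxwell-alpha and Euler-alpha equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Vorotnikov's theorem on global existence and weak-strong uniqueness of dissipative solutions to the corotational Maxwell-alpha and Euler-alpha equations in 2D and 3D. It consists of one estimate for the quadratic term and one passage to the limit in ordinary differential equations. No compact embedding is involved, so the theorem extends to all unbounded domains with the cone property.
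\end{abstract}

\maketitle

\section{Introduction}

Alpha-models describe fluids whose momentum is carried by a smoothed velocity field. They were introduced for ideal fluids in \cite{hmr}, and have since been combined with various constitutive laws, see e.g. \cite{vor,zzp,pz}.

This paper deals with the corotational Maxwell-alpha system in a domain $\Omega\subset\R^n$, $n=2,3$:
\begin{gather}
\label{eq1} \partial_t v+(u\cdot\nabla)v+\sum_{i=1}^n v_i\nabla u_i+\nabla p=\Divo\sigma,\\
\label{eq2} \sigma+\lambda\big(\partial_t\sigma+(u\cdot\nabla)\sigma+\sigma W(u)-W(u)\sigma\big)=2\eta\,\cE(u),\\
\label{eq3} v=u-\alpha^2\Delta u,\qquad \divo u=0,\\
\label{eq4} u|_{\partial\Omega}=0,\qquad u|_{t=0}=a,\qquad \sigma|_{t=0}=\sigma_0.
\end{gather}
The unknowns are the velocity $u$, the pressure $p$ and the symmetric stress tensor $\sigma$. The numbers $\alpha,\lambda,\eta$ are positive, and
$$\cE_{ij}(u)=\tfrac12(\partial_ju_i+\partial_iu_j),\qquad W_{ij}(u)=\tfrac12(\partial_ju_i-\partial_iu_j).$$
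Deleting \eqref{eq2} and setting $\sigma\equiv0$ gives the Euler-alpha problem.

Dissipative solutions were introduced by P.-L. Lions \cite[Section 4.4]{lions} for the Euler equations. Vorotnikov \cite[Theorem 2.1]{vor} proved that, in a bounded domain with the cone property, the two problems above have global dissipative solutions, and that these agree with a strong solution for as long as the latter exists. His proof adds viscosities of orders six and four, solves the regularized system by Schaefer's fixed point theorem and Aubin--Simon compactness, and then removes the regularization. The problem is revisited in \cite{zp}, and related alpha-models are treated by topological approximation in \cite{zzp,pz}. There are also abstract existence theorems for the finer class of energy-variational solutions \cite{alr,els}. Their proofs solve a saddle-point problem at each step of a time discretization.

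Our objective is to prove Vorotnikov's theorem by elementary means. We show that all the information needed about the nonlinearity lies in its energy identity and in one bound (Lemma \ref{key}). By polarization, this bound replaces the term-by-term comparison of a solution with a test function. The same bound makes the Fourier coefficients of Galerkin approximations equicontinuous, which gives weak convergence at every moment of time. Apart from two Sobolev inequalities, the tools are Picard's theorem, the Arzel\`a--Ascoli theorem and dominated convergence. Boundedness of $\Omega$ plays no role, which settles the problem left open in \cite[Remark 3.2]{vor}.

The Galerkin method is not new in this context. Bardos and Tadmor \cite{bt} observed that weak limits of Fourier approximations to the Euler equations are dissipative solutions. The closest argument to ours is that of Lasarzik \cite{las2}, who constructs energy-variational solutions of the Navier--Stokes and Euler equations by passing to the limit in a relative energy inequality for Galerkin approximations. The possibility of a general Galerkin existence proof is mentioned, but not pursued, in \cite[Section 2.2]{las1}. The cancellation that we obtain by polarization is the usual one from weak-strong uniqueness proofs, cf. \cite[Section 2.1]{las1}, and the commutator in \eqref{form} below is the Euler--Poincar\'e form of the nonlinearity \cite{hmr}. Parts b) and c) of the theorem are deduced as in \cite{lions,vor}. No result of these works is used in the proofs.

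Section 2 fixes the notation and states the theorem. Section 3 contains the whole proof. The appendix, which is not needed for the theorem, shows that the same argument works for abstract equations without quadratic structure.

\section{Notation, preliminaries and the main result}

Throughout, $\Omega\subset\R^n$ is a nonempty open set, possibly unbounded, with the \emph{cone property}: every point of $\Omega$ is the vertex of a cone contained in $\Omega$ and congruent to a fixed finite cone. We use this only through the continuous embeddings \cite[Theorem 5.4]{adams}
\begin{equation}\label{sob} H^1(\Omega)\subset L_4(\Omega),\qquad H^2(\Omega)\subset L_\infty(\Omega).\end{equation}
The letter $C$ denotes constants that depend on $\Omega$ only.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L_2$, and $\|\cdot\|_k$ for the norm of $H^k$. Stresses take values in the space $\R^{n\times n}_S$ of symmetric matrices. Let $\cV$ be the set of smooth divergence-free vector fields with compact support in $\Omega$. Let $V$ be its closure in $H^1$, and let $P$ be the orthogonal projection of $L_2$ onto its closure in $L_2$. The space $V_3=V\cap H^3$ carries the norm of $H^3$. Set
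$$\Delta_\alpha=I-\alpha^2\Delta,\qquad \mu=\eta/\lambda,\qquad \kappa=\max\{1,\alpha^{-2}\},$$
$$(u,q)_V=(u,q)+\alpha^2(\nabla u,\nabla q),\qquad u,q\in H^1.$$
The corresponding norm satisfies $\|u\|_1^2\le\kappa\|u\|_V^2$, and
\begin{equation}\label{green} (\Delta_\alpha u,q)=(u,q)_V,\qquad u\in H^2,\ q\in H^1_0.\end{equation}
The symbol $C_w$ stands for weakly continuous functions of time, and a prime for the time derivative.

We need two standard facts. The first is
\begin{equation}\label{skew} ((u\cdot\nabla)f,g)=-(f,(u\cdot\nabla)g),\qquad u\in V,\ f,g\in H^1.\end{equation}
This is clear for $u\in\cV$, and by \eqref{sob} both sides are continuous in $u\in H^1$. In particular, $((u\cdot\nabla)f,f)=0$. The second is
\begin{equation}\label{prod} fg\in H^1_0\quad\text{for } f\in H^1_0,\ g\in H^2.\end{equation}
Indeed, $\|fg\|_1\le C\|f\|_1\|g\|_2$ by \eqref{sob}, and $fg$ has compact support whenever $f$ does.

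A \emph{test function} is a pair
$$(\zeta,\theta)\in C^1([0,\infty);V_3)\times C^1([0,\infty);H^2(\Omega,\R^{n\times n}_S)).$$
Its residuals and its weight are
\begin{align*}
E_1&=-\Delta_\alpha\zeta'-P\Big[(\zeta\cdot\nabla)\Delta_\alpha\zeta+\sum_{i=1}^n(\Delta_\alpha\zeta)_i\nabla\zeta_i-\Divo\theta\Big],\\
E_2&=-\theta'-\theta/\lambda-(\zeta\cdot\nabla)\theta-\theta W(\zeta)+W(\zeta)\theta+2\mu\,\cE(\zeta),\\
\Gamma(\zeta,\theta)&=\gamma\kappa\Big(\|\Delta_\alpha\zeta\|_1+\|\zeta\|_1+\alpha^2\|\zeta\|_3+\frac{1+\mu}{\mu}\|\theta\|_2\Big).
\end{align*}
Here $\gamma$ is a constant depending only on $\Omega$; any $\gamma\ge\gamma_0(\Omega)$ will do, where $\gamma_0$ comes from Lemma \ref{key}. We put
$$G(t)=\int_0^t\Gamma(\zeta(s),\theta(s))\,ds.$$

\begin{defn}[{\cite[Definition 2.1]{vor}}]\label{def}
Let $a\in V$ and $\sigma_0\in L_2(\Omega,\R^{n\times n}_S)$. A pair $u\in C_w([0,\infty);V)$, $\sigma\in C_w([0,\infty);L_2(\Omega,\R^{n\times n}_S))$ is a \emph{dissipative solution} of \eqref{eq1}--\eqref{eq4} if, for every test function and every $t\ge0$,
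\begin{multline}\label{ds}
2\mu\|u(t)-\zeta(t)\|_V^2+\|\sigma(t)-\theta(t)\|^2\\
\le e^{G(t)}\Big\{2\mu\|a-\zeta(0)\|_V^2+\|\sigma_0-\theta(0)\|^2\\
+\int_0^te^{-G(s)}\big[4\mu(E_1,u-\zeta)+2(E_2,\sigma-\theta)\big](s)\,ds\Big\}.
\end{multline}
\end{defn}

\begin{remark}\label{euler}
The definition for the Euler-alpha problem \cite[Remark 2.1]{vor} is obtained by putting $\sigma=\theta=\sigma_0=0$ and $\mu=1/2$ in \eqref{ds}.
\end{remark}

A \emph{strong solution} on a time interval $J$ is a pair in $C^1(J;V_3)\times C^1(J;H^2)$ that satisfies \eqref{eq1}--\eqref{eq4} with some pressure. For bounded $\Omega$, the following is the main theorem of \cite{vor}.

\begin{theorem}\label{main}
Let $\Omega$ be a bounded or unbounded domain with the cone property, and let $a\in V$, $\sigma_0\in L_2(\Omega,\R^{n\times n}_S)$.

a) Problem \eqref{eq1}--\eqref{eq4} has a dissipative solution.

b) If it has a strong solution on some interval $[0,T]$, then every dissipative solution with the same data equals this strong solution on $[0,T]$.

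c) A strong solution on $[0,\infty)$ is a dissipative solution, and is the only one with its data.

The same statements hold for the Euler-alpha problem.
\end{theorem}

\section{One estimate and passage to the limit}

We write $U=(u,\sigma)$, $Z=(\zeta,\theta)$, $U_0=(a,\sigma_0)$, and work in the Hilbert spaces
$$X=V\times L_2(\Omega,\R^{n\times n}_S),\qquad Y=V_3\times H^2(\Omega,\R^{n\times n}_S),$$
where $(U,Z)_X=2\mu(u,\zeta)_V+(\sigma,\theta)$. The space $Y$ is separable, being a closed subspace of $H^3\times H^2$. It is dense in $X$, since it contains $\cV\times C_0^\infty$.

Define a linear map $L:X\to X$ and a bilinear map $B:Y\times Y\to X$ by requiring that, for all $\Psi=(\varphi,\Phi)\in X$,
\begin{align*}
(LU,\Psi)_X&=2\mu(\cE(u),\Phi)-2\mu(\sigma,\cE(\varphi))-(\sigma,\Phi)/\lambda,\\
(B(U,Z),\Psi)_X&=-2\mu\Big((u\cdot\nabla)\Delta_\alpha\zeta+\sum_{i=1}^n(\Delta_\alpha\zeta)_i\nabla u_i,\varphi\Big)\\
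&\quad-\big((u\cdot\nabla)\theta+\theta W(u)-W(u)\theta,\Phi\big).
\end{align*}
Both maps are bounded; for $B$, note that $\|u\|_{L_\infty}+\|\nabla u\|_{L_\infty}\le C\|u\|_3$. Moreover,
\begin{equation}\label{lin} (LU,U)_X=-\|\sigma\|^2/\lambda\le0.\end{equation}
Put $N(U)=B(U,U)$ and $F=L+N$, so that $F:Y\to X$ is continuous. By \eqref{green} and the identities $P\varphi=\varphi$, $(\Divo\theta,\varphi)=-(\theta,\cE(\varphi))$, every test function $Z$ satisfies
\begin{equation}\label{res} (F(Z)-Z',\Psi)_X=2\mu(E_1,\varphi)+(E_2,\Phi).\end{equation}
Hence \eqref{ds} can be written as
\begin{multline}\label{dsx}
\|U(t)-Z(t)\|_X^2\le e^{G(t)}\Big\{\|U_0-Z(0)\|_X^2\\
+2\int_0^te^{-G(s)}\big(F(Z)-Z',U-Z\big)_X(s)\,ds\Big\}.
\end{multline}

\begin{lemma}\label{key}
There is $\gamma_0=\gamma_0(\Omega)$ such that, for $\gamma\ge\gamma_0$ and all $U,Z\in Y$,
\begin{equation}\label{est} (N(U),U)_X=0,\qquad 2|(N(U),Z)_X|\le\Gamma(Z)\|U\|_X^2.\end{equation}
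Consequently,
\begin{equation}\label{one} 2(F(U)-F(Z),U-Z)_X\le\Gamma(Z)\|U-Z\|_X^2.\end{equation}
\end{lemma}

\begin{proof}
Let $v=\Delta_\alpha u\in H^1$ and $q=(u\cdot\nabla)\zeta-(\zeta\cdot\nabla)u$. Then $q\in H^1_0$ by \eqref{prod}. By \eqref{skew} and \eqref{green},
$$-\Big((u\cdot\nabla)v+\sum_{i=1}^nv_i\nabla u_i,\zeta\Big)=(v,q)=(u,q)_V.$$
Applying \eqref{skew} to the stress transport term as well, we find
\begin{equation}\label{form}
(N(U),Z)_X=2\mu(u,q)_V+(\sigma,(u\cdot\nabla)\theta)-(\sigma W(u)-W(u)\sigma,\theta).
\end{equation}
If $Z=U$, all three terms vanish: the first because $q=0$, the second by \eqref{skew}, and the third because $\tr(\sigma W\sigma)=\tr(W\sigma\sigma)$.

For general $Z$, the products $(u,(\zeta\cdot\nabla)u)$ and $(\partial_ju,(\zeta\cdot\nabla)\partial_ju)$ vanish by \eqref{skew}. This leaves
\begin{multline*}
(u,q)_V=(u,(u\cdot\nabla)\zeta)\\
+\alpha^2\sum_{j=1}^n\big(\partial_ju,\ (\partial_ju\cdot\nabla)\zeta-(\partial_j\zeta\cdot\nabla)u+(u\cdot\nabla)\partial_j\zeta\big).
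\end{multline*}
By \eqref{sob}, $\|u\|_{L_4}\le C\|u\|_1$ and $\|\nabla\zeta\|_{L_\infty}+\|\nabla^2\zeta\|_{L_4}\le C\|\zeta\|_3$. So H\"older's inequality gives
$$|(u,q)_V|\le C(\|\zeta\|_1+\alpha^2\|\zeta\|_3)\|u\|_1^2.$$
Likewise, the last two terms of \eqref{form} are bounded in modulus by
$$C\|\sigma\|\big(\|u\|_{L_4}\|\nabla\theta\|_{L_4}+\|\nabla u\|\,\|\theta\|_{L_\infty}\big)\le C\|\theta\|_2\|u\|_1\|\sigma\|.$$
Now \eqref{est} follows, because $2\mu\|u\|_1^2\le\kappa\|U\|_X^2$ and
$$\|u\|_1\|\sigma\|\le\mu\|u\|_1^2+\frac1\mu\|\sigma\|^2\le\kappa\,\frac{1+\mu}{\mu}\|U\|_X^2.$$

Finally, let $D=U-Z$. The polynomial $s\mapsto(N(Z+sD),Z+sD)_X$ is identically zero. Its coefficient of $s^2$ gives
$$(B(Z,D)+B(D,Z),D)_X=-(N(D),Z)_X.$$
Since $(N(D),D)_X=0$, the left-hand side equals $(N(U)-N(Z),D)_X$. Thus \eqref{one} follows from \eqref{est}, applied to $D$ and $Z$, and \eqref{lin}.
\end{proof}

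Take a sequence dense in $Y$ and orthonormalize it in $X$, discarding linearly dependent terms. The result is an orthonormal basis $e_1,e_2,\dots$ of $X$ such that the spaces $Y_m=\operatorname{span}\{e_1,\dots,e_m\}\subset Y$ have dense union in $Y$. Let $P_m$ be the $X$-orthogonal projection onto $Y_m$, and consider the problem
\begin{equation}\label{gal} U_m'=P_mF(U_m),\qquad U_m(0)=P_mU_0.\end{equation}

\begin{lemma}\label{approx}
Problem \eqref{gal} has a solution $U_m\in C^1([0,\infty);Y_m)$, and $\|U_m(t)\|_X\le\|U_0\|_X$. This solution satisfies \eqref{dsx} for all $t\ge 0$ and all $Z\in C^1([0,\infty);Y_m)$.
\end{lemma}

\begin{proof}
This is a finite system of ordinary differential equations with a polynomial right-hand side, so it has a local solution. Since $(F(U_m),U_m)_X\le0$, the norm $\|U_m\|_X$ does not increase, and the solution is global. If $Z$ takes values in $Y_m$, then so does $U_m-Z$, and \eqref{one} yields
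\begin{equation}\label{diff}
\begin{split}
\frac d{dt}\|U_m-Z\|_X^2&=2(F(U_m)-Z',U_m-Z)_X\\
&\le\Gamma(Z)\|U_m-Z\|_X^2+2(F(Z)-Z',U_m-Z)_X.
\end{split}
\end{equation}
Multiply by $e^{-G}$, integrate, and use $\|P_mU_0-Z(0)\|_X\le\|U_0-Z(0)\|_X$.
\end{proof}

\begin{lemma}\label{comp}
There is $U\in C_w([0,\infty);X)$ such that, along a subsequence, $U_m(t)\rightharpoonup U(t)$ in $X$ for every $t\ge0$.
\end{lemma}

\begin{proof}
The coefficients $c_{mk}=(U_m,e_k)_X$ are bounded by $\|U_0\|_X$ and vanish for $m<k$. For $m\ge k$, \eqref{est} gives
$$|c_{mk}'|=|(F(U_m),e_k)_X|\le\|L\|\,\|U_0\|_X+\tfrac12\Gamma(e_k)\|U_0\|_X^2.$$
By the Arzel\`a--Ascoli theorem and a diagonal argument, there is a subsequence along which, for every $k$, $c_{mk}$ converges locally uniformly to a continuous function $c_k$. We have $\sum_kc_k(t)^2\le\|U_0\|_X^2$, so we may set $U(t)=\sum_kc_k(t)e_k$. A bounded sequence in $X$ converges weakly as soon as each of its coefficients converges. This gives both the convergence and the weak continuity of $U$.
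\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
a) We show that the function $U$ from Lemma \ref{comp} satisfies \eqref{dsx}. Fix a test function $Z$ and $t\ge0$. Let $Q_m$ be the orthogonal projection onto $Y_m$ \emph{in the space $Y$}, and put $Z_m=Q_mZ$. The $Q_m$ have norm one and tend to the identity pointwise on $Y$, hence uniformly on compact sets. Therefore $Z_m\to Z$ in $C^1([0,t];Y)$. Since $F$ and $\Gamma$ are continuous and $Z([0,t])$ is compact,
$$\Gamma(Z_m)\to\Gamma(Z),\qquad F(Z_m)-Z_m'\to F(Z)-Z'\ \text{ in }X,$$
uniformly on $[0,t]$.

By Lemma \ref{approx}, inequality \eqref{dsx} holds with $U_m,Z_m$ in place of $U,Z$ (and $G$ computed from $Z_m$). Along our subsequence, $U_m(s)-Z_m(s)$ is uniformly bounded in $X$ and tends weakly to $U(s)-Z(s)$ for every $s\in[0,t]$. So the integrand converges pointwise and boundedly, and the right-hand side tends to that of \eqref{dsx}. On the left-hand side we use the weak lower semicontinuity of the norm. This proves \eqref{dsx}.

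b) Let $Z$ be the strong solution. Extend it to a test function by $Z(t)=Z(T)+(t-T)Z'(T)$ for $t>T$. On $[0,T]$, the pressure gradient belongs to $L_2$ by \eqref{eq1}; it is orthogonal to $\cV$, and hence to $V$. So \eqref{res} shows that $F(Z)=Z'$ on $[0,T]$. As $Z(0)=U_0$, the right-hand side of \eqref{dsx} is zero for $t\le T$. Thus $U=Z$ on $[0,T]$ for every dissipative solution $U$.

c) A dissipative solution exists by a). By b), any such solution equals the strong one on every interval $[0,T]$.

For the Euler-alpha problem, take $X=V$, $Y=V_3$, $\mu=1/2$, $L=0$, and delete the stress components throughout this section.
\end{proof}

\begin{remark}
In \cite[Remark 3.2]{vor}, the difficulty reported for general unbounded domains is the weak continuity of the limit. Here it comes from Lemma \ref{comp}, where compactness is applied only to scalar functions of time.
\end{remark}

\section{Appendix. Dissipative solutions under a one-sided Lipschitz condition}

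The appendix of \cite{vor} explains informally why dissipative solutions should exist for equations $U'=F(t,U)$ with $F$ defined on the whole phase space. If $F$ is continuous on a dense subspace, as happens for differential operators, the argument above gives an existence theorem in which \eqref{one} is the only structural assumption.

\begin{prop}
Let $Y$ be a separable infinite-dimensional real Hilbert space, densely and continuously embedded in a real Hilbert space $X$. Let $F:Y\to X$ and $\Gamma:Y\to[0,\infty)$ be continuous and satisfy \eqref{one} for all $U,Z\in Y$. Then for every $U_0\in X$ there is $U\in C_w([0,\infty);X)$ that satisfies \eqref{dsx}, with $G(t)=\int_0^t\Gamma(Z(s))\,ds$, for all $Z\in C^1([0,\infty);Y)$ and $t\ge0$.
\end{prop}

\begin{proof}
Problem \eqref{gal} is locally solvable by Peano's theorem, and \eqref{diff} remains valid. Taking $Z=0$ there gives
$$\frac d{dt}\|U_m\|_X^2\le(\Gamma(0)+1)\|U_m\|_X^2+\|F(0)\|_X^2.$$
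So $U_m$ is global, and $\|U_m\|_X\le R$ on $[0,T]$, where $R$ depends on $T$ but not on $m$.

To obtain equicontinuity, we scale the test function; a similar device appears in \cite[Section 3]{alr}. For $m\ge k$ and $r>0$, take $Z\equiv\pm re_k$ in \eqref{diff}. On $[0,T]$, the right-hand side is bounded by a constant $K=K(r,k,T)$ independent of $m$. Integrating from $s$ to $t$ and expanding the squares, we get
$$|c_{mk}(t)-c_{mk}(s)|\le\frac{R^2+K(t-s)}{2r},\qquad 0\le s\le t\le T.$$
The right-hand side is small if we first take $r$ large and then $t-s$ small. Hence, for each $k$, the functions $c_{mk}$ are equicontinuous on $[0,T]$. The rest of the proofs of Lemma \ref{comp} and Theorem \ref{main} a) applies, with the bound $R$ in place of $\|U_0\|_X$ on each interval $[0,T]$.
\end{proof}

\end{document}
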